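\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\md}{{\rm mod}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ext}{{\rm ext}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Direct sums in varieties of modules]{The codimension of direct sums in varieties of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crawley-Boevey and Schr\"oer determined when a direct sum of irreducible components of module varieties is dense in a component. We find the exact range of values of its codimension, given the general dimensions of the extension spaces. We extend their criterion, again with optimal bounds, to every invariant subvariety of a module variety. The proofs use torus actions, and also apply to other algebraic groups.
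\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ and a finitely generated associative $k$-algebra $A$ with unit. The $A$-module structures on $k^d$ form an affine variety $\md_A^d(k)$, in which the isomorphism classes are the orbits of $\GL_d(k)$. Let $d=d_1+\dots+d_t$ with $t\ge2$ and all $d_i>0$, and let $C_i$ be an irreducible component of $\md_A^{d_i}(k)$. The set of modules isomorphic to some $M_1\oplus\dots\oplus M_t$ with $M_i\in C_i$ has an irreducible closure
\[
C=\overline{C_1\oplus\dots\oplus C_t}\subseteq\md_A^d(k).
\]
Write $\ext^1_A(C_i,C_j)$ for the least value of $\dim\Ext^1_A(M_i,M_j)$ on $C_i\times C_j$. Crawley-Boevey and Schr\"oer \cite[Theorem 1.2]{CBS}, extending a result of Kac \cite{Ka} on quivers, proved that $C$ is an irreducible component exactly when these numbers vanish for all $i\ne j$.

This criterion has been adapted to several other settings. Hubery \cite{H} treats quiver Grassmannians, flags of submodules, and the loci on which the space of homomorphisms to a fixed module has a given dimension. For general group actions he gives a sufficient condition in terms of lifting formal arcs, which is necessary under a separability hypothesis. There is a version for strongly reduced components in \cite{CLS}. For Lusztig's nilpotent varieties, Aizenbud and Lapid \cite{AL} also deal with nonvanishing extension spaces, by showing that the generic extension of two components is always a component.

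We consider two questions. For an arbitrary algebra, how far can $C$ be from being a component? And for which varieties of modules is there a criterion of this kind? By the \emph{codimension} of an irreducible closed subset $C$ of a variety we mean the maximum of $\dim Z-\dim C$ over the irreducible components $Z$ containing $C$. It is zero if and only if $C$ is itself a component.

\begin{Thm}\label{th:main}
Let $C_i\subseteq\md_A^{d_i}(k)$ be irreducible components, let $e_{ij}=\ext^1_A(C_i,C_j)$, and let $c$ be the codimension of $\overline{C_1\oplus\dots\oplus C_t}$ in $\md_A^d(k)$. Then
\begin{equation}\label{e:main}
\max_{I\subseteq\{1,\dots,t\}}\ \sum_{i\in I,\ j\notin I}e_{ij}\ \le\ c\ \le\ \sum_{i\ne j}e_{ij}.
\end{equation}
Conversely, any nonnegative integers $c$ and $e_{ij}$ $(i\ne j)$ satisfying \eqref{e:main} arise in this way, with $A$ finite-dimensional and of global dimension at most two.
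\end{Thm}

Put $e=\sum_{i\ne j}e_{ij}$. Averaging over all subsets $I$ gives
\[
e/4\le c\le e,
\]
and the theorem of Crawley-Boevey and Schr\"oer is the consequence that $c=0$ if and only if $e=0$. The case in which all $e_{ij}=1$ and $t$ is large shows that the constant $1/4$ is best possible. For comparison, the usual dimension formulas give $c=e$ for path algebras, and $c=e/2$ for preprojective algebras of Dynkin type (see \cite[\S2]{AL}). When the schemes of modules are generically reduced along the $C_i$, the upper bound can be read off from tangent spaces. In general those spaces are too large.

The answer to the second question is that no hypothesis on the variety is needed, provided that one counts only the extensions which stay inside it. Let $X$ be any $\GL_d(k)$-stable locally closed subset of $\md_A^d(k)$. Let $T$ be the torus of block diagonal matrices with scalar blocks of sizes $d_1,\dots,d_t$. Its fixed point set $X^T$ consists of the tuples $x=(M_1,\dots,M_t)$ whose direct sum is in $X$. For such a tuple, and $i\ne j$, let
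\[
\Ext^X_{ij}(x)\subseteq\Ext^1_A(M_i,M_j)
\]
be the set of classes of exact sequences $0\to M_j\to E\to M_i\to0$ for which the module
\begin{equation}\label{e:middle}
E\oplus\bigoplus_{l\ne i,j}M_l
\end{equation}
is in $X$. This is a closed cone, but it need not be a subspace. We denote its dimension by $e_{ij}(x)$.

\begin{Thm}\label{th:any}
Let $X$ be a $\GL_d(k)$-stable locally closed subset of $\md_A^d(k)$ and let $S$ be an irreducible component of $X^T$. Let $e_{ij}$ be the least value of $e_{ij}(x)$ on $S$, and let $c$ be the codimension in $X$ of the closure $C$ of $\GL_d(k)\cdot S$. Then
\begin{equation}\label{e:any}
\max_{i\ne j}e_{ij}\ \le\ c\ \le\ \sum_{i\ne j}e_{ij}.
\end{equation}
In particular, $C$ is an irreducible component of $X$ if and only if $e_{ij}=0$ for all $i\ne j$. Any nonnegative integers satisfying \eqref{e:any} arise for some $A$, $X$ and $S$.
\end{Thm}

Thus $X$ may be a singular locus, an intersection of components, an orbit closure, or the zero set of some semi-invariants. One needs to know which modules lie in $X$, but nothing about its ideal or its tangent spaces. The criterion also has a form which holds at every point of $X^T$. Here $X$ and $X^T$ carry their reduced structures.

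\begin{Thm}\label{th:smooth}
For $X$ as above and $x\in X^T$, the action map $\GL_d(k)\times X^T\to X$ is smooth at $(1,x)$ if and only if $\Ext^X_{ij}(x)=0$ for all $i\ne j$.
\end{Thm}

\begin{Cor}\label{co:dich}
Suppose that $X$ is irreducible and let $x=(M_1,\dots,M_t)\in X^T$. Then $X$ contains a module \eqref{e:middle} coming from a nonsplit sequence, or there is an irreducible component $S$ of $X^T$ through $x$ such that $\GL_d(k)\cdot S$ is dense in $X$.
\end{Cor}

If the general module in $X$ is indecomposable, the first alternative must hold. When $X$ is an orbit closure, the corollary is essentially Zwara's theorem \cite{Z} on minimal degenerations which do not come from extensions; see \S\ref{s:zwara}.

One can also count the components which attain the upper bound in Theorem \ref{th:main}. For a component $Z$ of a module variety, let $m(Z)$ be the length of the local ring of the scheme of modules at the generic point of $Z$.

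\begin{Thm}\label{th:count}
In Theorem \ref{th:main}, the irreducible components $Z\supseteq C$ with $\dim Z-\dim C=\sum_{i\ne j}e_{ij}$ satisfy $\sum_Z m(Z)\le m(C_1)\cdots m(C_t)$.
\end{Thm}

The argument behind Theorem \ref{th:any} is not special to modules.

\begin{Thm}\label{th:group}
Let $G$ be a connected linear algebraic group, $T\subseteq G$ a torus, $X$ a $G$-stable locally closed subset of a finite-dimensional $G$-module, and $S$ an irreducible component of $X^T$. Then $\overline{GS}$ is an irreducible component of $X$ if and only if there is a point $x\in S$ such that every one-dimensional $T$-orbit in $X$ with $x$ in its closure lies in $Gx$. In this case the general point of $S$ has this property.
\end{Thm}

It is natural to ask when this condition amounts to the vanishing of a cohomology group. Let $G$ be connected and reductive, let $L$ be a Levi subgroup, and write $\g$ and $\mathfrak l$ for their Lie algebras. Let $\Phi$ be the set of nonzero weights on $\g$ of the connected centre of $L$. For a finitely generated group $\Gamma$ and an irreducible component $S$ of $\Hom(\Gamma,L)$, let $h^1(S)$ be the least value of $\dim H^1(\Gamma,\g/\mathfrak l)$ on $S$. For $G=\GL_d(k)$ this is the number $e$ above, with $A=k\Gamma$.

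\begin{Thm}\label{th:levi}
Suppose that $k$ has characteristic zero.
\begin{itemize}
\item[(i)] The codimension of $\overline{GS}$ in $\Hom(\Gamma,G)$ is at most $h^1(S)$.
\item[(ii)] Fix $G$ and $L$. The assertion that $\overline{GS}$ is an irreducible component precisely when $h^1(S)=0$ holds for all $\Gamma$ and $S$ if and only if there is no $\alpha\in\Phi$ with $2\alpha\in\Phi$. This is so for every $L$ if and only if all simple factors of $G$ have type $\mathsf A$.
\end{itemize}
\end{Thm}

Two earlier ideas are used in the proofs. The upper bounds rest on a form of Brion's inequality for the dimension of a variety at a fixed point of a torus \cite{Br}, which goes back to the argument of Carrell and Peterson for Deodhar's inequality \cite{Ca}. The lower bounds come from estimating a fibre at a split module, as in \cite[\S3]{AL}. We prove both in the form needed here. The theorem of Crawley-Boevey and Schr\"oer is not used.

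We work with right modules, and paths in quivers are composed from left to right. Varieties may be reducible, and a property holds at the general point of an irreducible variety if it holds on a dense open subset. After two preparatory sections we prove Theorem \ref{th:group}, and then the other results in the order stated. The last section contains complements and examples.

\section{Torus actions}\label{s:torus}

Let $T$ be a torus and $V=\bigoplus_\chi V_\chi$ a finite-dimensional $T$-module. For a set $\sigma$ of nonzero characters put $V_\sigma=\bigoplus_{\chi\in\sigma}V_\chi$. Call $\sigma$ \emph{positive} if there is a cocharacter $\lambda$ with $\langle\lambda,\chi\rangle>0$ for all $\chi\in\sigma$. A \emph{ray} is the set of positive integer multiples of a primitive character. Rays are positive, and
\[
V=V_0\oplus\bigoplus_{\rho\text{ a ray}}V_\rho .
\]
Let $x\in V_0$. The points whose orbit is one-dimensional and has $x$ in its closure are exactly the points $x+v$ with $0\ne v\in V_\rho$ for some ray $\rho$. Indeed, the weights occurring in a point with one-dimensional orbit span a line, and the orbit is closed if they occur on both sides of zero.

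For a closed $T$-stable subset $X\subseteq V$ and $x\in X^T=X\cap V_0$, define
\[
K_\sigma(x)=\{v\in V_\sigma\mid x+v\in X\}.
\]
This is closed and $T$-stable. If $\sigma$ is positive, each of its irreducible components therefore contains $0$, and so
\begin{equation}\label{e:tangent}
\dim K_\sigma(x)\le\dim T_0K_\sigma(x)\le\dim (T_xX\cap V_\sigma).
\end{equation}

\begin{Lem}\label{l:curve}
Let $Y\subseteq V$ be closed and $T$-stable, and let $x\in Y^T$. If $Y\cap(x+V_\rho)=\{x\}$ for every ray $\rho$, then $Y$ and $Y^T$ agree in a neighbourhood of $x$.
\end{Lem}

\begin{proof}
After a translation we have $x=0$. If the assertion fails, we can replace $Y$ by an irreducible component through $0$ which is not contained in $V_0$. Choose a cocharacter $\lambda$ which pairs nontrivially with every nonzero weight of $V$, and write $V=V_-\oplus V_0\oplus V_+$ according to the sign of the pairing. Replacing $\lambda$ by its inverse if necessary, we have $Y\not\subseteq V_-\oplus V_0$.

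Grade $R=k[Y]$ by giving the coordinates on $V_\chi$ the degree $\langle\lambda,\chi\rangle$. Since $R$ is a domain with a nonzero element of positive degree, $R_n\ne0$ for arbitrarily large $n$. As $R$ is noetherian, each $R_n$ is a finitely generated $R_0$-module. Let $\m\subset R_0$ be the ideal of functions vanishing at $0$. A nonzero $R_n$ is a faithful $R_0$-module, so $R_n\ne\m R_n$ by Nakayama's lemma. Thus $R/\m R$ is nonzero in arbitrarily large degrees, and some coordinate $f$ of positive degree is not nilpotent in this ring.

By the Nullstellensatz there is a point $y\in Y$ at which $\m$ vanishes and $f$ does not. The coordinates of degree zero belong to $\m$. If $g$ is a coordinate of negative degree, then $f^ag^b\in\m$ for suitable $a,b>0$, so $g(y)=0$. Hence $0\ne y\in V_+$.

The weights occurring in $y$ span a rational polyhedral cone containing no line. Choose an edge of this cone, with corresponding ray $\rho$, and a cocharacter $\mu$ which is zero on this edge and positive on the rest of the cone. Then $\lim_{s\to0}\mu(s)y$ is a nonzero element of $Y\cap V_\rho$, contrary to the hypothesis.
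\end{proof}

The next lemma is the form of Brion's inequality that we need.

\begin{Lem}\label{l:equations}
Let $X\subseteq V$ be closed and $T$-stable, and let $x\in X^T$. There are $\sum_\rho\dim K_\rho(x)$ polynomials on $V$, vanishing on $V_0$, whose common zero set in $X$ agrees with $X^T$ in a neighbourhood of $x$.
\end{Lem}

\begin{proof}
For each ray $\rho$, the action of $T$ gives a nonnegative grading on the coordinate ring of $K_\rho(x)$, with $k$ in degree zero. Lift a homogeneous system of parameters of this ring to homogeneous elements of $k[V_\rho]$. This gives $\dim K_\rho(x)$ eigenvectors for $T$, whose common zero set in $K_\rho(x)$ is $\{0\}$. Compose them with the projection $V\to V_\rho$, and let $Y$ be the zero set in $X$ of all the polynomials obtained as $\rho$ varies. Then $Y$ is $T$-stable, $Y^T=X^T$, and Lemma \ref{l:curve} applies.
\end{proof}

\section{Saturations}\label{s:sat}

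Let $G$, $T$, $X\subseteq V$ and $S$ be as in Theorem \ref{th:group}. Put $C=\overline{GS}$ and let $c$ be its codimension in $X$.

We may assume that $X$ is closed in $V$, and we do so in all the proofs which follow. Indeed, $X$ is open in $\overline X$, so passing to closures changes neither codimensions nor local properties at points of $X$. Also $\overline X\setminus X$ is closed and $T$-stable, so a point of $\overline X$ lies in $X$ as soon as the closure of its $T$-orbit meets $X$. In particular, $K_\sigma(x)$ is unchanged for $x\in X^T$ and positive $\sigma$.

For $x\in X^T$, the tangent space $B(x)=T_x(Gx)$ is a $T$-submodule of $V$. Write $B_0(x)=B(x)\cap V_0$ and $B_\sigma(x)=B(x)\cap V_\sigma$, and put
\[
b(x)=\dim B(x)-\dim B_0(x),\qquad e_\sigma(x)=\dim K_\sigma(x)-\dim B_\sigma(x).
\]
Note that $b(x)=\sum_\rho\dim B_\rho(x)$.

\begin{Lem}\label{l:dim}
Let $\sigma$ be a set of nonzero characters, possibly empty. If $W$ is an irreducible closed subset of $X\cap(V_0\oplus V_\sigma)$ and $x\in W\cap V_0$, then
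\[
\dim\overline{GW}\ge\dim W+b(x)-\dim B_\sigma(x).
\]
In particular, $\dim C\ge\dim S+b(x)$ for every $x\in S$. Equality holds here for general $x\in S$.
\end{Lem}

\begin{proof}
Let $x$ be any point of $W$. The fibre over $x$ of the action map $G\times W\to\overline{GW}$ is isomorphic to the inverse image of $Gx\cap W$ under the map $G\to Gx$, $g\mapsto g^{-1}x$. The latter map is flat, with fibres of pure dimension $\dim G-\dim Gx$. The theorem on dimensions of fibres, applied at $(1,x)$, thus gives
\begin{equation}\label{e:fibre}
\dim\overline{GW}\ge\dim W+\dim Gx-\dim_x(Gx\cap W).
\end{equation}
The points of $G\times W$ at which the fibre has minimal dimension form a dense open $G$-stable subset, so equality holds for general $x\in W$.

If $x\in V_0$, the tangent space of $Gx\cap W$ at $x$ lies in $B_0(x)\oplus B_\sigma(x)$. This proves the inequalities. Now take $W=S$, and suppose that $x$ is on no other component of $X^T$. Near $x$ the set $Gx\cap S$ agrees with $(Gx)^T$. The fixed locus of a torus on a smooth variety is smooth, and its tangent space is the fixed part of the ambient tangent space \cite{I}. Hence $\dim_x(Gx\cap S)=\dim B_0(x)$, and the last assertion follows from the case of equality in \eqref{e:fibre}.
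\end{proof}

\begin{Lem}\label{l:bounds}
The codimension $c$ satisfies the following bounds.
\begin{itemize}
\item[(i)] For every $x\in S$ we have $c\le\sum_\rho e_\rho(x)$, the sum being over all rays.
\item[(ii)] If $\sigma$ is positive, then $c\ge e_\sigma(x)$ for general $x\in S$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Let $Z$ be an irreducible component of $X$ containing $C$, and let $Y\subseteq X$ be the zero set given by Lemma \ref{l:equations}. An irreducible closed subset of $Y$ containing $S$ passes through $x$, so it lies in $X^T$ and equals $S$. Thus $S$ is an irreducible component of $Y\cap Z$. By Krull's height theorem,
\[
\dim Z\le\dim S+\sum_\rho\dim K_\rho(x).
\]
Now subtract the inequality $\dim C\ge\dim S+\sum_\rho\dim B_\rho(x)$ of Lemma \ref{l:dim}.

(ii) The projection $p:X\cap(S\times V_\sigma)\to S$ is surjective, with fibres $K_\sigma(x)$. Among the irreducible components of its source which dominate $S$, choose one, say $W$, of largest dimension. Then $\dim W=\dim S+\dim K_\sigma(x)$ for general $x\in S$.

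If $\lambda$ is positive on $\sigma$, then $p(w)=\lim_{s\to0}\lambda(s)w$. Since $W$ is closed and $T$-stable, it contains $p(W)$, and hence $S$. Therefore $\overline{GW}$ is an irreducible subset of $X$ containing $C$. For general $x\in S$, Lemma \ref{l:dim} gives
\[
\dim\overline{GW}\ge\dim S+\dim K_\sigma(x)+b(x)-\dim B_\sigma(x)=\dim C+e_\sigma(x).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:group}}

Suppose that $x\in S$ has the stated property. Then $x+K_\rho(x)\subseteq Gx$ for every ray $\rho$, so $T_0K_\rho(x)\subseteq B_\rho(x)$. By \eqref{e:tangent} we have $e_\rho(x)\le0$, and Lemma \ref{l:bounds}(i) gives $c=0$.

For the converse we use the degeneration argument of \cite{CBS}. Suppose that $C$ is a component of $X$. The points of $C$ which lie on no other component, and whose orbit has the largest dimension occurring in $C$, form a dense open $G$-stable subset of $C$. This subset meets $GS$, so it contains the general point $x$ of $S$. If $y\in X$ and $x\in\overline{Gy}$, then $y\in C$, so $\dim Gy\le\dim Gx$. This forces $Gy=Gx$. In particular, any $T$-orbit in $X$ with $x$ in its closure lies in $Gx$.

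\section{Proof of Theorems \ref{th:main} and \ref{th:any}: the bounds}\label{s:modules}

A choice of $n$ generators of $A$ embeds $\md_A^d(k)$ in the module $V={\rm M}_d(k)^n$ for $G=\GL_d(k)$. For the torus $T$ of block scalar matrices, $V_0$ consists of the tuples of block diagonal matrices. For $i\ne j$, the tuples supported in the $(i,j)$ block form a weight space $V_{ij}$, on which $(s_1,\dots,s_t)\in T$ acts by $s_is_j^{-1}$. Different pairs $(i,j)$ give different rays, and we index these rays by the pairs.

Let $x=(M_1,\dots,M_t)\in X^T$ and $v\in V_{ij}$. We recall from \cite[\S\S4, 5]{CBS} that $x+v$ is a module structure if and only if $v$ lies in
\[
D_{ij}(x)=\Der(A,\Hom_k(M_i,M_j)),
\]
where a derivation is identified with its values on the generators. The quotient of $D_{ij}(x)$ by the inner derivations is $\Ext^1_A(M_i,M_j)$, and $x+v$ is isomorphic to the module \eqref{e:middle} for the class of $v$.

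The stabilizer of $x$ is open in its endomorphism algebra, so the differential of the orbit map is onto $B(x)$. Thus $B_{ij}(x)$ is the space of inner derivations, of dimension $d_id_j-\dim\Hom_A(M_i,M_j)$. It follows that the closed cone $K_{ij}(x)$ is the inverse image in $D_{ij}(x)$ of $\Ext^X_{ij}(x)$. The latter is therefore a closed cone, of dimension
\[
e_{ij}(x)=\dim K_{ij}(x)-\dim B_{ij}(x),
\]
in agreement with the notation of \S\ref{s:sat}. The functions $\dim K_{ij}(x)$ and $\dim\Hom_A(M_i,M_j)$ are upper semicontinuous, since they are the fibre dimensions of closed families of cones. Hence $e_{ij}(x)=e_{ij}$ for general $x\in S$, and \eqref{e:any} follows from Lemma \ref{l:bounds}.

Now let $X=\md_A^d(k)$. Then $X^T=\prod_i\md_A^{d_i}(k)$ has $S=C_1\times\dots\times C_t$ as a component, and $\Ext^X_{ij}(x)=\Ext^1_A(M_i,M_j)$. This gives the upper bound in \eqref{e:main}.

Given a subset $I$, let $\sigma$ consist of the weights of the $V_{ij}$ with $i\in I$ and $j\notin I$. It is positive, as shown by the cocharacter with entries $s$ on $I$ and $1$ elsewhere. Moreover
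\[
K_\sigma(x)=\Der\Big(A,\Hom_k\Big(\bigoplus_{i\in I}M_i,\bigoplus_{j\notin I}M_j\Big)\Big)=\bigoplus_{i\in I,\ j\notin I}D_{ij}(x).
\]
Thus $e_\sigma(x)=\sum_{i\in I,\,j\notin I}e_{ij}(x)$, and Lemma \ref{l:bounds}(ii) gives the lower bound.

\section{Proof of Theorems \ref{th:main} and \ref{th:any}: the range}\label{s:range}

Call a representation of a quiver \emph{thin} if it has dimension one at each vertex. For a quiver with relations on $d$ vertices, the thin representations on the spaces $k$ form a variety $Y$, with one coordinate for each arrow. The corresponding modules form an open and closed subset of the module variety. This subset is a homogeneous fibre bundle with fibre $Y$ over the quotient of $\GL_d(k)$ by the diagonal torus; compare \cite{Bo1}. Codimensions of invariant subsets can therefore be computed in $Y$.

Given the numbers $e_{ij}$, let $Q$ be the quiver without loops having vertices $1,\dots,t$ and $e_{ij}$ arrows from $i$ to $j$. For a set $P$ of ordered pairs of arrows, put
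\[
Y_P=\{y\in k^{Q_1}\mid y_\alpha y_\beta=0\text{ for all }(\alpha,\beta)\in P\},
\]
where $Q_1$ is the set of arrows. Each component of $Y_P$ is a coordinate subspace, so the origin has codimension $\dim Y_P$. Adding one pair to $P$ lowers this dimension by at most one. Hence, as $P$ ranges over the subsets of a given set $P'$, the dimension of $Y_P$ takes every value from $\dim Y_{P'}$ to $\sum_{i\ne j}e_{ij}$.

For Theorem \ref{th:any}, let $P'$ consist of the pairs of arrows which differ in their tail or in their head. Then $\dim Y_{P'}=\max e_{ij}$. For $P\subseteq P'$, take $A=kQ$ and all $d_i=1$, and let $X$ be the set of thin modules given by $Y_P$. The set $X^T$ is finite, and we take $S$ to be the point $x=(S_1,\dots,S_t)$, where $S_i$ is the one-dimensional module at $i$. Since $Y_P$ contains the coordinate subspace for the arrows from $i$ to $j$, we have $e_{ij}(x)=e_{ij}$. As $c=\dim Y_P$, every value allowed by \eqref{e:any} occurs.

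For Theorem \ref{th:main}, let $P'$ instead consist of the pairs $(\alpha,\beta)$ for which $\alpha\beta$ is a path. A set of arrows contains no such pair if and only if its set of tails is disjoint from its set of heads. So $\dim Y_{P'}$ is the left hand side of \eqref{e:main}. It remains to realize $c=\dim Y_P$, for each $P\subseteq P'$, over a suitable algebra.

Form the quiver with vertices $(i,l)$ for $1\le i\le t$ and $l=0,1,2$. For $l=1,2$ it has arrows
\[
z_{i,l}:(i,l-1)\to(i,l),\qquad \alpha_l:(i,l-1)\to(j,l),
\]
one for each vertex $i$ and each arrow $\alpha:i\to j$ of $Q$. Let $A$ be its path algebra modulo the relations
\[
\alpha_1z_{j,2}=z_{i,1}\alpha_2\quad(\alpha:i\to j),\qquad \alpha_1\beta_2=0\quad((\alpha,\beta)\in P).
\]
There are no paths of length three, so $A$ is finite-dimensional and has global dimension at most two.

The $A$-modules in which all $z_{i,l}$ are invertible form a full subcategory closed under extensions. Using the $z_{i,l}$ to identify the three levels gives an exact equivalence with the category of modules over $kQ/(\alpha\beta:(\alpha,\beta)\in P)$. Let $M_i$ correspond to $S_i$. Then $\Ext^1_A(M_i,M_j)$ has dimension $e_{ij}$ for $i\ne j$, and is zero for $i=j$. By Voigt's lemma \cite{Ga} the orbit of $M_i$ is open. Its closure $C_i$ is thus a component, and $\ext^1_A(C_i,C_j)=e_{ij}$.

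The thin representations of $A$ with all $z_{i,l}\ne0$ form an open subset of the variety of thin representations. The coordinates $z_{i,l}$ and $\alpha_1$ identify it with $(k^\times)^{2t}\times Y_P$, and the representations isomorphic to $M_1\oplus\dots\oplus M_t$ form the subset $(k^\times)^{2t}\times\{0\}$. Hence $c=\dim Y_P$, as required.

\section{Proof of Theorem \ref{th:smooth} and Corollary \ref{co:dich}}\label{s:slice}

We keep the notation of \S\ref{s:modules}, and use a standard transversal slice; compare \cite{Bo2}. Given $x\in X^T$, choose a complement $N_{ij}$ to $B_{ij}(x)$ in $V_{ij}$, and put
\[
N=V_0\oplus\bigoplus_{i\ne j}N_{ij}.
\]
The differential at $(1,x)$ of the action map $G\times N\to V$ has image $B(x)+N=V$. This map is therefore smooth at $(1,x)$, of relative dimension $\dim G-b(x)$. If $\mathcal X$ is a $G$-stable closed subscheme of $V$ through $x$, its inverse image is $G\times\Sigma$, where $\Sigma=\mathcal X\cap N$ is the scheme-theoretic intersection. By base change,
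\begin{equation}\label{e:slice}
G\times\Sigma\longrightarrow\mathcal X
\end{equation}
is smooth at $(1,x)$, of the same relative dimension.

Take $\mathcal X=X$ with its reduced structure. Since \eqref{e:slice} is smooth at $(1,x)$, the scheme $\Sigma$ is reduced near $x$. Suppose that all $\Ext^X_{ij}(x)$ vanish. Then $K_{ij}(x)=B_{ij}(x)$, so the only point of $\Sigma\cap(x+V_{ij})$ is $x$. By Lemma \ref{l:curve}, $\Sigma$ and $X^T$ agree near $x$ as sets, and hence as schemes. Thus $G\times X^T\to X$ is smooth at $(1,x)$.

Conversely, if this map is smooth at $(1,x)$, its differential is surjective, so $T_xX\subseteq B(x)+V_0$. For $v\in K_{ij}(x)$ the line $x+kv$ lies in $X$. Therefore $v\in T_xX\cap V_{ij}\subseteq B_{ij}(x)$, and $\Ext^X_{ij}(x)=0$. This proves the theorem.

Suppose that the first alternative of the corollary fails. Then $G\times X^T\to X$ is smooth, and so open, on some neighbourhood of $(1,x)$. We may shrink this neighbourhood so that it meets $G\times S$ only for those components $S$ of $X^T$ which contain $x$. Since $X$ is irreducible, $GS$ is dense in $X$ for one of them.

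\section{Proof of Theorem \ref{th:count}}

Put $e=\sum_{i\ne j}e_{ij}$. We may suppose that $c=e$, since otherwise the sum is empty. Let $\mathcal X\subseteq V$ be the scheme of $d$-dimensional modules. Then $\mathcal Y=\mathcal X\cap V_0$ is the product of the schemes of $d_i$-dimensional modules. Choose $x$ in $S=C_1\times\dots\times C_t$ with $e_{ij}(x)=e_{ij}$ for all $i\ne j$ and $\dim C=\dim S+b(x)$, and form $\Sigma$ as in \S\ref{s:slice}. Tangent vectors to $\mathcal X$ are derivations, so
\[
T_x\Sigma=T_x\mathcal Y\oplus\bigoplus_{i\ne j}(D_{ij}(x)\cap N_{ij}),\qquad\dim(D_{ij}(x)\cap N_{ij})=e_{ij}.
\]

For each $i\ne j$ choose $e_{ij}$ linear forms on $V_{ij}$ which restrict to coordinates on $D_{ij}(x)\cap N_{ij}$. Their common zero scheme $\Sigma'$ in $\Sigma$ is $T$-stable, it contains $\mathcal Y$, and $T$ acts trivially on $T_x\Sigma'$. By complete reducibility, $T$ acts trivially on $\mathcal O_{\Sigma',x}$ modulo any power of the maximal ideal. By Krull's intersection theorem, the coordinates of nonzero weight are then zero in $\mathcal O_{\Sigma',x}$. Thus $\Sigma'=\mathcal Y$ near $x$.

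Let $R$ be the local ring of $G\times\Sigma$ at the generic point of $G\times S$. We have found an ideal $\mathfrak q$ of $R$, generated by $e$ elements, such that $R/\mathfrak q$ is the local ring of $G\times\mathcal Y$ at that point. The length of this quotient is $m(C_1)\cdots m(C_t)$.

Let $R'$ be the local ring of $\mathcal X$ at the generic point of $C$, which has dimension $c=e$. The map \eqref{e:slice} gives a flat local homomorphism $R'\to R$. The extension of residue fields has transcendence degree
\[
\dim G+\dim S-\dim C=\dim G-b(x),
\]
which is the relative dimension of \eqref{e:slice}. So the closed fibre of $R'\to R$ is the local ring at a generic point of a smooth scheme over a field, and is itself a field. It follows that $R$ and $R'$ have the same Hilbert--Samuel function. In particular, $\mathfrak q$ is a parameter ideal.

We now use two standard facts about multiplicities \cite[\S14]{Ma}. First, the multiplicity of a local ring is at most the colength of any parameter ideal. Thus the multiplicity of $R'$ is at most $m(C_1)\cdots m(C_t)$. Second, by the associativity formula, the multiplicity of $R'$ is $\sum_Zm(Z)\mu_Z$, where $Z$ runs over the components in the theorem and $\mu_Z\ge1$ is the multiplicity of the variety $Z$ along $C$. The theorem follows.

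\section{Proof of Theorem \ref{th:levi}}

Let $T$ be the connected centre of $L$, so that $L$ is the centralizer of $T$ and $\g=\mathfrak l\oplus\bigoplus_{\alpha\in\Phi}\g_\alpha$. An embedding of $G$ in a special linear group and a choice of generators of $\Gamma$ realize $X=\Hom(\Gamma,G)$ as a closed $G$-stable set of tuples of matrices. We have $X^T=\Hom(\Gamma,L)$.

For $x\in X^T$ there is a $T$-equivariant embedding of $T_xX$ in the space of cocycles $Z^1(\Gamma,\g)$, under which $B(x)$ is the space of coboundaries \cite{W}. By \eqref{e:tangent}, we have $e_\rho(x)\le\dim H^1(\Gamma,\g_\rho)$ for each ray $\rho$. Part (i) now follows from Lemma \ref{l:bounds}(i).

Suppose that $2\alpha\notin\Phi$ for all $\alpha\in\Phi$, so that each $\g_\alpha$ is abelian. Let $\overline{GS}$ be a component and let $x\in S$ be general. For a nonzero cocycle $z\in Z^1(\Gamma,\g_\alpha)$ and $s\in k$, the formula
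\[
y_s(\gamma)=\exp(sz(\gamma))\,x(\gamma)
\]
defines a point of $X$. The $y_s$ with $s\ne0$ form a one-dimensional $T$-orbit, and $y_0=x$. By Theorem \ref{th:group} this curve lies in $Gx$, so its tangent vector $z$ is a coboundary. Hence $h^1(S)=0$.

Now suppose that $\alpha,2\alpha\in\Phi$. We construct $\Gamma$ and $S$ such that $h^1(S)>0$ although $\overline{GS}$ is a component. Kostant \cite[Theorems 0.1 and 2.3]{Ko} proves that each $\g_\beta$ with $\beta\in\Phi$ is an irreducible $L$-module, and that $[\g_\beta,\g_{\beta'}]=\g_{\beta+\beta'}$ whenever $\beta,\beta',\beta+\beta'\in\Phi$. He works over $\mathbb C$, but the statements pass to $k$ by way of the split form over $\mathbb Q$. In particular, $\g_\alpha$ and $\g_{-\alpha}$ are irreducible and not abelian.

Choose a finite subgroup $D\subset T$ with the following properties:
\begin{itemize}
\item[(a)] every $\beta\in\Phi$ is nontrivial on $D$;
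\item[(b)] if $\beta\in\Phi$ has the same kernel on $D$ as $\alpha$, then $\beta=\pm\alpha$;
\item[(c)] the cyclic group $\alpha(D)$ has order divisible by $6$.
\end{itemize}
This is possible because torsion points are dense in every closed subgroup of $T$, and two characters with the same kernel on $T$ agree up to sign. Let $\zeta$ generate $\alpha(D)$. Its order is not a prime power, so $\zeta-1$ is a unit in $\mathbb Z[\zeta]$.

Let $F$ be a free group of finite rank, large enough that some homomorphism $F\to L$ makes both $\g_\alpha$ and $\g_{-\alpha}$ irreducible. Let $\Lambda$ be the additive group of the group ring $\mathbb Z[\zeta][F]$, on which $F$ acts by left multiplication and $D$ acts through $\alpha$. The group
\[
\Gamma=\Lambda\rtimes(F\times D)
\]
is generated by $F$, $D$ and the identity element of the group ring, so it is finitely generated.

Let $S$ be the set of homomorphisms $\Gamma\to L$ which restrict to the inclusion on $D$. The inclusion is an isolated point of $\Hom(D,L)$, since $Z^1(D,\mathfrak l)=\Hom(D,\mathfrak l)=0$. So $S$ is open and closed in $\Hom(\Gamma,L)$. As $D$ is central in $L$, every $x\in S$ is trivial on $(\zeta-1)\Lambda=\Lambda$. Thus $S\cong\Hom(F,L)$, and $S$ is an irreducible component.

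Each $x\in S$ makes $\g_\alpha$ a module over $\mathbb Z[\zeta][F]$. For $0\ne v\in\g_\alpha$, the map sending $(a,\gamma)\in\Lambda\rtimes(F\times D)$ to $av$ is a cocycle. It is nonzero on $\Lambda$, where all coboundaries vanish. Hence $h^1(S)>0$.

Choose $x\in S$ making $\g_{\pm\alpha}$ irreducible under $F$. We verify the condition of Theorem \ref{th:group} at $x$. Let $y\in X$ have a one-dimensional $T$-orbit with $x$ in its closure. By \S\ref{s:torus}, $x=\lim_{s\to0}\lambda(s)\cdot y$ for a cocharacter $\lambda$ of $T$. Let $U$ be the unipotent radical of the parabolic subgroup defined by $\lambda$. Its Lie algebra $\mathfrak u$ is the sum of the $\g_\beta$ with $\langle\lambda,\beta\rangle>0$. Then $y$ takes values in $U\rtimes L$, and its projection to $L$ is $x$.

The set $H^1(D,U)$ is trivial, since $D$ is finite and the derived series of $U$ has vector spaces over $k$ as its factors. After conjugating by an element of $U$, we may therefore assume that $y=x$ on $D$. For $f\in F$, the element $y(f)x(f)^{-1}$ of $U$ now commutes with $D$, so it is trivial by (a). Thus $y=x$ on $F\times D$.

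The group $y(\Lambda)$ is an abelian subgroup of $U$. Hence $\log y:\Lambda\to\mathfrak u$ is additive and $(F\times D)$-equivariant, and its image spans an abelian subalgebra $\mathfrak a$ stable under $F\times D$. As a $D$-module, $\mathfrak a$ is a quotient of $\Lambda\otimes_{\mathbb Z}k$. The characters of the latter are the Galois conjugates of $\alpha|_D$, and these all have the same kernel. By (b),
\[
\mathfrak a\subseteq\mathfrak u\cap(\g_\alpha\oplus\g_{-\alpha}).
\]
The right hand side is $0$, $\g_\alpha$ or $\g_{-\alpha}$. Since $\g_{\pm\alpha}$ are irreducible under $F$ and not abelian, $\mathfrak a=0$. So $y=x$ on all of $\Gamma$, and $\overline{GS}$ is a component.

For the last assertion, we may take $L$ to be a standard Levi subgroup. The simple roots which are not roots of $L$ have linearly independent restrictions to $T$. If all simple factors have type $\mathsf A$, the coefficients of any root in terms of simple roots lie in $\{0,\pm1\}$, so $\alpha$ and $2\alpha$ cannot both be in $\Phi$. In every other type, some root has coefficient $2$ at some simple root. The maximal Levi subgroup omitting that simple root then has a pair $\alpha,2\alpha\in\Phi$.

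\section{Remarks and examples}

\subsection{}
Theorem \ref{th:any} leads to a canonical decomposition for the components of any invariant subvariety $X$. Given a component $Z$, choose $d=d_1+\dots+d_t$ with $t\ge1$ maximal such that $\GL_d(k)\cdot Z^T$ is dense in $Z$. Then choose a component $S$ of $Z^T$ with $\GL_d(k)\cdot S$ dense in $Z$. Since $Z$ is a component of $X$, the set $S$ is a component of $X^T$. By the maximality of $t$, its general point has indecomposable entries. The Krull--Remak--Schmidt argument of \cite[\S2]{CBS} shows that $Z$ determines such an $S$ up to the order of the entries. Theorem \ref{th:any} says which $S$ occur.

\subsection{}
Fix a module $M'$ and let $X$ be the set of modules $M$ with $\dim\Hom_A(M,M')\ge u$. For $x=(M_1,\dots,M_t)\in X^T$, the long exact sequence shows that $\Ext^X_{ij}(x)$ consists of the classes whose connecting map
\[
\Hom_A(M_j,M')\longrightarrow\Ext^1_A(M_i,M')
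\]
has rank at most $\sum_l\dim\Hom_A(M_l,M')-u$. So here the cones are determinantal varieties. On the stratum where the dimension equals $u$, which is the case studied in \cite{H}, they are linear subspaces.

\subsection{}\label{s:zwara}
Suppose that $M'$ degenerates to $M_1\oplus\dots\oplus M_t$, and apply Corollary \ref{co:dich} to the orbit closure of $M'$. In the second alternative, the tuples with direct sum isomorphic to $M'$ are dense in $S$. They fall into finitely many isomorphism classes, so one class is dense in $S$. Thus either $M'$ degenerates to a module \eqref{e:middle} coming from a nonsplit sequence, or $M'\cong\bigoplus_iM'_i$ with each $M'_i$ degenerating to $M_i$. Taking the $M_i$ indecomposable, one recovers Zwara's result \cite{Z} that a minimal degeneration not given by an extension arises, by adding a common summand, from a degeneration to an indecomposable module.

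\subsection{}
Both ends of \eqref{e:main} are attained even when all the $C_i$ are equal. Let $A$ be the free algebra on $a,b_1,\dots,b_r$, or its quotient by $J^2$, where $J$ is the ideal generated by the $b_l$. In either case $\md_A^1(k)$ is irreducible, and taking each $C_i$ to be this variety gives $e_{ij}=r$.

For the free algebra, $c=rt(t-1)$. For the quotient, $C$ is the set where all $b_l$ act as zero, of dimension $t^2$. Every module $M$ has a submodule, namely $MJ$, such that $J$ annihilates both the submodule and the quotient. The pairs consisting of a $t$-dimensional module and such a submodule of dimension $s$ form a variety of dimension $t^2+rs(t-s)$. Together with \eqref{e:main}, this gives $c=r\lfloor t^2/4\rfloor$.

\subsection{}
Take the quiver with arrows $\varepsilon:1\to1$, $\alpha:1\to2$ and $\beta:2\to1$, and impose the relation $\prod_{l=1}^m(\varepsilon-a_l\alpha\beta)=0$, where $m\ge2$ and the $a_l\in k$ are distinct. The two one-dimensional modules give components with $m(C_1)=m$, $m(C_2)=1$ and $e_{12}=e_{21}=1$. The thin representations form $m$ surfaces through the origin. Thus equality holds in Theorem \ref{th:count}.

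\subsection{}
Let $t=2$ in Theorem \ref{th:main}, and let $\sigma$ be the ray $(1,2)$. In the proof of Lemma \ref{l:bounds}(ii), the map $p$ is then a vector bundle over a dense open subset of $C_1\times C_2$. So $\overline{GW}$ is the generic extension of $C_1$ by $C_2$, as constructed in \cite[Theorem 1.3(ii)]{CBS}. It contains $C$ and has dimension at least $\dim C+e_{12}$. By the upper bound in \eqref{e:main}, \emph{the generic extension has codimension at most $\ext^1_A(C_2,C_1)$}. The case in which this number is zero is \cite[Corollary 1.4]{CBS}.

\subsection{}
Theorem \ref{th:main} shows that there is no formula for $c$ in terms of the $e_{ij}$. Nor is $c$ determined by an infinitesimal neighbourhood of $C$ of any fixed order. Let $Q$ be as in \S\ref{s:range}, with $t=2$ and $e_{12},e_{21}>0$, and let $J$ be the ideal generated by the arrows. For $n\ge2$, the schemes of thin representations of $kQ$ and $kQ/J^n$ agree modulo the $n$th power of the ideal of the origin. For the first algebra $c=e_{12}+e_{21}$, while for the second $c=\max(e_{12},e_{21})$.

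\end{document}
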